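\documentclass[letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hoh}{H}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Rrm}{\mathrm{R}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\ol}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Derived equivalences of genus $1$ curves\\ via determinants and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    \noindent
    We give a short proof of the theorem of Antieau, Krashen, and Ward that classifies
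    genus $1$ curves over an arbitrary field up to derived equivalence. Their condition is
    necessary because of the way an equivalence acts on $K_0$. It is sufficient because an
    integer combination of two graphs defines the kernel of an equivalence. The proof uses
    no stable bundles, Brauer groups, or dg categories.

    \paragraph{Key Words.}
    Derived equivalence, genus $1$ curves, torsors, and Fourier-Mukai kernels.

    \paragraph{Mathematics Subject Classification 2020.}
    Primary: 14F08. Secondary: 14H52, 14H40.
\end{abstract}

\section{Introduction}

A derived equivalence between smooth projective varieties $X$ and $Y$ over a field $k$ is a
$k$-linear exact equivalence $\Db(X)\simeq\Db(Y)$ of their bounded derived categories of
coherent sheaves. The basic example is the transform of Mukai~\cite{mukai} between an
abelian variety and its dual, and by Orlov~\cite{orlov-equivalences} every derived
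equivalence is, like this one, defined by a kernel on $X\times_kY$.

Over an algebraically closed field, a curve can be recovered from its derived category.
Antieau, Krashen, and Ward found that this can fail for genus $1$ curves over other fields,
and they determined exactly how. The purpose of this paper is to give a simpler proof of
their result.

\begin{theorem}[{\cite[Theorem~1.1]{akw}}]\label{thm:main}
    Let $X$ and $Y$ be genus $1$ curves over any field $k$.
    \begin{enumerate}
        \item If $\Db(X)\simeq\Db(Y)$, then the Jacobians of $X$ and $Y$ are isomorphic
            over $k$.
        \item Suppose that $X$ and $Y$ are torsors for an elliptic curve $E$, with classes
            $[X],[Y]\in\Hoh^1(k,E)$. Then $\Db(X)\simeq\Db(Y)$ if and only if
            $[X]=\phi_*d[Y]$ for some $\phi\in\Aut_k(E)$ and some integer $d$ coprime to the
            order of $[Y]$.
    \end{enumerate}
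\end{theorem}

The proof in~\cite[Section~2]{akw} is by moduli theory. The kernel of an equivalence is shown
to be a shift of a flat family of points or of stable bundles of coprime rank and degree.
This makes $X$ a moduli space of sheaves on $Y$, which is identified with some $\Pic^d_Y$ by
means of Atiyah's classification~\cite{atiyah}. For the converse, the Brauer class obstructing
a universal line bundle on $\Pic^d_Y\times_kY$ is shown to vanish, and one uses the fact that
a universal bundle induces an equivalence.

Our proof of necessity requires no information about the kernel $P$ beyond its existence. The
line bundle $\det P$ defines a morphism $X\to\Pic^d_Y$, and the resulting homomorphism of
Jacobians is, on geometric points, a restriction of the map induced on $K_0$. The inverse
equivalence therefore supplies an inverse homomorphism.

For sufficiency we write down a kernel over $k$. If $[Y]$ has order $n$ and $[X]=d[Y]$, then
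multiplication by $d$ and multiplication by $d+n$ have twisted forms $f,g\colon Y\to X$. With
$\Gamma_f$ and $\Gamma_g$ denoting their graphs, the kernel is
\begin{equation}\label{eq:kernel}
    \Oscr_{Y\times_kX}(u\Gamma_f+v\Gamma_g),\qquad\text{where } ud+v(d+n)=1.
\end{equation}
One short exact sequence shows that it gives an equivalence. Apart from the formula for
composing kernels, the only result on derived categories that we quote is Orlov's
representability theorem, which is also the starting point of~\cite{akw}.

Several of the ingredients have appeared before. Bernardara~\cite{bernardara} used the first
Chern class of a kernel and Grothendieck-Riemann-Roch to attach a homomorphism of Jacobians,
functorially, to a Fourier-Mukai functor between curves. Lemma~\ref{lem:determinant} is an
integral form of this idea that also keeps track of the torsors. Determinants of universal
bundles are used, in combination with Atiyah's results, in~\cite{akw} and by Bridgeland and
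Maciocia~\cite[Lemma~4.2]{bridgeland-maciocia}. Lemma~\ref{lem:equivalence} is a form of
Mukai's theorem, for which we include a direct proof. Addington, Antieau, Frei, and
Honigs~\cite[Section~2]{aafh} obtain equivalences for torsors for Jacobians from an explicit
divisor over $k$ that is geometrically a twist of the Poincar\'e bundle, and greatest common
divisor arguments are standard in the construction of universal
sheaves~\cite[Section~4.6]{huybrechts-lehn}. We do not know of an earlier occurrence of
formula~\eqref{eq:kernel}.

Two recent papers treat related questions. Srivastava, Tirabassi, and Vivares~\cite{stv}
extend part~(1) of the theorem to twisted derived categories, using symplectic isomorphisms
between the products of the Jacobians with their duals. Lin, Sechin, and
Shinder~\cite[Theorem~1.3]{lss} show that the condition in part~(2) also governs when the
integral Chow motives of $X$ and $Y$ agree up to Tate summands; for the comparison with derived
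categories they quote~\cite{akw}.

Section~\ref{sec:background} recalls what we need about torsors and kernels. The theorem is
proved in Section~\ref{sec:proof}, which ends with an example.

\section{Background on torsors and kernels}\label{sec:background}

Everything in this section is standard. Fix separable and algebraic closures
$k\subseteq k^s\subseteq\kbar$. A bar denotes base change to $\kbar$, and a geometric point is
a $\kbar$-point. Curves are smooth, projective, and geometrically connected.

\subsection{Torsors}

If $T$ is a torsor for an elliptic curve $E$ and $t\in T(k^s)$, then the cocycle
$\sigma\mapsto\sigma t-t$ on $\Gal(k^s/k)$ represents the class $[T]$ in the torsion group
$\Hoh^1(k,E)$. Every cocycle in this class arises from some $t$.

\begin{lemma}\label{lem:linear}
    Let $T$ and $T'$ be torsors for elliptic curves $E$ and $E'$ over $k$.
    \begin{enumerate}
        \item For each $k$-morphism $f\colon T\to T'$ there is a unique $k$-homomorphism
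            $\alpha\colon E\to E'$, the \emph{linear part} of $f$, such that
            $f(t_1)-f(t_2)=\alpha(t_1-t_2)$ for all geometric points $t_1,t_2$. It is an
            isomorphism if and only if $f$ is.
        \item A $k$-homomorphism $\alpha\colon E\to E'$ is the linear part of a
            $k$-morphism $T\to T'$ if and only if $\alpha_*[T]=[T']$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Fix $t\in T(k^s)$. The $k^s$-morphism $\alpha(a)=f(a+t)-f(t)$ preserves the origin, so it
    is a homomorphism, and it is an isomorphism exactly when $f$ is. The formula in (1)
    follows. Since that formula determines $\alpha$, the map $\alpha$ is Galois invariant and
    hence defined over $k$.

    For (2), the $k^s$-morphisms with linear part $\alpha$ are the maps
    $a+t\mapsto\alpha(a)+t'$ with $t'\in T'(k^s)$. Such a map descends to $k$ if and only if
    $\alpha(\sigma t-t)=\sigma t'-t'$ for all $\sigma$. A point $t'$ with this property exists
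    if and only if $\alpha_*[T]=[T']$.
\end{proof}

Let $C$ be a genus $1$ curve. The components $\Pic^d_C$ of its Picard scheme are torsors for
the Jacobian $J_C=\Pic^0_C$; see~\cite[Chapters~8 and~9]{blr}. We write the group law
additively and identify $C$ with $\Pic^1_C$ by $x\mapsto\Oscr(x)$, so that $C$ is a
$J_C$-torsor. If $C$ is given as an $E$-torsor, then Lemma~\ref{lem:linear}, applied to the
identity of $C$, identifies $E$ with $J_C$ compatibly with the two actions. The morphism
$C\to\Pic^d_C$ sending $x$ to $\Oscr(x)^{\otimes d}$ has linear part multiplication by $d$, so
\begin{equation}\label{eq:picd}
    [\Pic^d_C]=d[C]\qquad\text{for all }d\in\ZZ.
\end{equation}

A line bundle $L$ on a product $C\times_kC'$ of genus $1$ curves defines a $k$-morphism
\begin{equation*}
    c_L\colon C\to\Pic^d_{C'},\qquad x\mapsto L|_{\{x\}\times C'},
\end{equation*}
where $d$ is the degree of $L$ on the fibers over $C$.

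Finally, $(\rk,\det)\colon K_0(\ol C)\to\ZZ\times\Pic(\ol C)$ is an
isomorphism~\cite[Exercise~II.6.11]{hartshorne}, and it sends the class of a skyscraper sheaf
$\Oscr_x$ to $(0,\Oscr(x))$. Thus $J_C(\kbar)$ is the subgroup of $K_0(\ol C)$ of classes of
rank and degree $0$. Each of its elements has the form $x-x'=[\Oscr_x]-[\Oscr_{x'}]$.

\subsection{Kernels}

Let $X$, $Y$, and $Z$ be smooth projective varieties over $k$. A kernel $P\in\Db(X\times_kY)$
defines the functor $\Phi_P=\Rrm p_{2*}(P\otimes^{\mathrm{L}}p_1^*(-))$ from $\Db(X)$ to
$\Db(Y)$. For $Q\in\Db(Y\times_kZ)$ we have $\Phi_Q\circ\Phi_P\cong\Phi_{Q*P}$, where
\begin{equation*}
    Q*P=\Rrm p_{13*}(p_{12}^*P\otimes^{\mathrm{L}}p_{23}^*Q);
\end{equation*}
see~\cite[Proposition~5.10]{huybrechts}. By flat base change, $\ol{Q*P}\cong\ol Q*\ol P$. The
identity functor has kernel $\Oscr_\Delta$, where $\Delta$ is the diagonal.

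\begin{theorem}[{Orlov~\cite[Theorem~2.2]{orlov-equivalences}; see
    also~\cite[Theorem~1.1]{canonaco-stellari}}]\label{thm:orlov}
    Every $k$-linear exact equivalence $\Db(X)\to\Db(Y)$ is isomorphic to $\Phi_P$ for a
    kernel $P$ that is unique up to isomorphism.
\end{theorem}

\section[Derived equivalences of genus 1 curves]{Derived equivalences of genus $1$ curves}
\label{sec:proof}

From now on $X$ and $Y$ are genus $1$ curves over $k$. Theorem~\ref{thm:main} will follow from
two lemmas, one for each direction.

\subsection{From equivalences to line bundles}

\begin{lemma}\label{lem:determinant}
    If $\Db(X)\simeq\Db(Y)$, then there are an isomorphism $\alpha\colon J_X\to J_Y$ of
    elliptic curves over $k$ and an integer $d$ such that $\alpha_*[X]=d[Y]$.
\end{lemma}

\begin{proof}
    By Theorem~\ref{thm:orlov}, the equivalence and its inverse have kernels $P$ and $Q$, and
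    $Q*P$ and $P*Q$ are the structure sheaves of the diagonals. This persists over $\kbar$, so
    $\Phi_{\ol P}$ and $\Phi_{\ol Q}$ induce inverse isomorphisms between $K_0(\ol X)$ and
    $K_0(\ol Y)$.

    Represent $P$ by a bounded complex of vector bundles, and let $\alpha\colon J_X\to J_Y$ be
    the linear part of $c=c_{\det P}\colon X\to\Pic^d_Y$. Then $\alpha_*[X]=d[Y]$ by
    Lemma~\ref{lem:linear} and~\eqref{eq:picd}. For a geometric point $x$, the complex
    $\Phi_{\ol P}(\Oscr_x)$ is the restriction of $\ol P$ to $\{x\}\times\ol Y$, so it has rank
    $\rk P$ and determinant $c(x)$. Therefore $\Phi_{\ol P}$ sends $[\Oscr_x]-[\Oscr_{x'}]$ to
    the class of rank $0$ and determinant
    \begin{equation*}
        c(x)-c(x')=\alpha(x-x').
    \end{equation*}
    In other words, $\Phi_{\ol P}$ acts on $J_X(\kbar)\subseteq K_0(\ol X)$ as $\alpha$. For
    the same reason, $\Phi_{\ol Q}$ acts on $J_Y(\kbar)$ as a $k$-homomorphism
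    $\beta\colon J_Y\to J_X$. The morphisms $\beta\alpha$ and $\alpha\beta$ fix all geometric
    points of the smooth curves $J_X$ and $J_Y$, so they are the identity morphisms.
\end{proof}

\subsection{From line bundles to equivalences}

\begin{lemma}\label{lem:equivalence}
    Let $L$ be a line bundle on $Y\times_kX$ such that $c_L\colon Y\to\Pic^e_X$ is an
    isomorphism. Then $\Phi_L\colon\Db(Y)\to\Db(X)$ is an equivalence.
\end{lemma}

\begin{proof}
    Choose a line bundle $B$ of degree $e-1$ on $\ol X$. The map $y\mapsto c_L(y)-B$ is an
    isomorphism $\ol Y\to\Pic^1_{\ol X}=\ol X$, and we use it to identify both curves with a
    single curve $C$. Now $\ol L$ and $\Oscr(\Delta)\otimes p_2^*B$ agree on each
    $\{y\}\times C$. By the seesaw principle~\cite[Section~5, Corollary~6]{mumford}, there is
    a line bundle $A$ on $C$ with
    \begin{equation}\label{eq:seesaw}
        \ol L\cong\Oscr(\Delta)\otimes(A\boxtimes B).
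    \end{equation}

    On $C\times C\times C$, put $\Delta_{ij}=p_{ij}^{-1}(\Delta)$ and apply $\Rrm p_{13*}$ to
    \begin{equation*}
        0\to\Oscr(\Delta_{12}-\Delta_{23})\to\Oscr(\Delta_{12})
        \to\Oscr(\Delta_{12})|_{\Delta_{23}}\to0.
    \end{equation*}
    The middle term has degree $1$ on each fiber of $p_{13}$, so on that fiber its $\Hoh^1$
    vanishes and its $\Hoh^0$ is spanned by the canonical section $1$. Its pushforward is
    therefore $\Oscr$. The projection $p_{13}$ maps $\Delta_{23}$ isomorphically onto
    $C\times C$ and carries the divisor $\Delta_{12}|_{\Delta_{23}}$ to $\Delta$. So the
    surjection pushes forward to the canonical inclusion $\Oscr\to\Oscr(\Delta)$, and
    \begin{equation*}
        \Rrm p_{13*}\Oscr(\Delta_{12}-\Delta_{23})\cong\Oscr_\Delta(\Delta)[-1].
    \end{equation*}
    Exchanging the outer factors gives the same result for $\Oscr(\Delta_{23}-\Delta_{12})$.

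    Let $M$ be $L^{-1}$, regarded as a kernel on $X\times_kY$. By~\eqref{eq:seesaw} and the
    projection formula, $\ol M*\ol L$ and $\ol L*\ol M$ are these two pushforwards, tensored
    with $A\boxtimes A^{-1}$ and $B^{-1}\boxtimes B$ respectively. Each is thus a line bundle
    on the diagonal, placed in degree $1$. The same holds for $M*L$ and $L*M$, because
    vanishing of cohomology sheaves, annihilation by the ideal of the diagonal, and
    invertibility can all be tested after the faithfully flat extension $\kbar/k$. Hence
    $\Phi_M\circ\Phi_L$ and $\Phi_L\circ\Phi_M$ are each given by tensoring with a line bundle
    and shifting. Both are equivalences, and so $\Phi_L$ is one as well.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Part (1) is contained in Lemma~\ref{lem:determinant}. For part (2), identify $J_X$ and
    $J_Y$ with $E$, and let $n$ be the order of $[Y]$.

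    If $\Db(X)\simeq\Db(Y)$, then Lemma~\ref{lem:determinant} gives $[X]=\phi_*d[Y]$ with
    $\phi=\alpha^{-1}$. In particular, the order of $[X]$ is $n/\gcd(d,n)$, a divisor of the
    order of $[Y]$. By symmetry the two orders are equal, so $\gcd(d,n)=1$.

    Conversely, suppose that $[X]=\phi_*d[Y]$ with $\gcd(d,n)=1$. Both $d\phi$ and
    $(d+n)\phi$ carry $[Y]$ to $[X]$, so by Lemma~\ref{lem:linear} they are the linear parts
    of $k$-morphisms $f,g\colon Y\to X$. Choose integers $u$ and $v$ with $ud+v(d+n)=1$, and
    set $L=\Oscr(u\Gamma_f+v\Gamma_g)$ on $Y\times_kX$. Then
    \begin{equation*}
        c_L(y)=uf(y)+vg(y)\in\Pic^{u+v}_X,
    \end{equation*}
    so the linear part of $c_L$ is $ud\phi+v(d+n)\phi=\phi$. Thus $c_L$ is an isomorphism, and
    $\Phi_L$ is an equivalence by Lemma~\ref{lem:equivalence}.
\end{proof}

\subsection{An example and remarks}

The examples of period $5$ in~\cite[Section~2.3]{akw} have a particularly simple kernel.

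\begin{example}
    Suppose that $\Aut_k(E)=\{\pm1\}$, that $[Y]$ has order $5$, and that $[X]=2[Y]$. By
    Lemma~\ref{lem:linear}, the curves $X$ and $Y$ are not isomorphic, but there are morphisms
    $f,g\colon Y\to X$ with linear parts $2$ and $-3$. For $L=\Oscr(\Gamma_f+\Gamma_g)$, the
    linear part of $c_L$ is $-1$. So $L$ is the kernel of an equivalence
    $\Db(Y)\simeq\Db(X)$.
\end{example}

\begin{remark}
    The description of $X$ as a moduli space of line bundles in~\cite[Section~2.2]{akw} comes
    out as a by-product. If $\Phi_P\colon\Db(X)\to\Db(Y)$ is any equivalence, then the proof
    of Lemma~\ref{lem:determinant} shows that $c_{\det P}\colon X\to\Pic^d_Y$ is an
    isomorphism, so that $\det P$ is a universal line bundle. By Lemma~\ref{lem:equivalence},
    $\det P$ is itself the kernel of an equivalence.
\end{remark}

\begin{remark}
    One may end the proof of Lemma~\ref{lem:equivalence} at~\eqref{eq:seesaw} at the cost of
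    two citations. That formula says that $\ol L$ is the Poincar\'e bundle up to line bundles
    from the factors. So $\Phi_{\ol L}$ is an equivalence by~\cite[Theorem~2.2]{mukai}, and a
    kernel that gives an equivalence over $\kbar$ gives one over $k$
    by~\cite[Lemma~2.12]{orlov-abelian}. The computation we gave instead amounts to the
    invertibility of the spherical twist by $\Oscr_C$ of Seidel and
    Thomas~\cite{seidel-thomas}, whose kernel is $\Oscr(-\Delta)[1]$.
\end{remark}

\end{document}
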